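\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Complete minimal submanifolds of rank four\\ with genuine deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos constructed complete minimal ruled submanifolds $M^n\subset\R^{n+2}$ of rank four with a one-parameter family of genuine deformations. They asked whether these and the Kaehler examples of Dajczer and Gromoll are the only ones of their kind. We show that they are not, in any dimension $n\geq4$, and we give a classification that assumes neither rulings nor an integral surface.

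For $n\geq 6$, a complete irreducible minimal submanifold of rank four with a genuine deformation is ruled, it is generated by a pseudoholomorphic curve in a twistor space, and its local deformations form a single circle. For $n=5$ there is at most one further class, which we parametrize. For $n=4$ we obtain the classification for minimal deformations.
\end{abstract}

Two isometric immersions $f,\hat f\colon M^n\to\R^{n+2}$ \emph{extend isometrically} if they are the restrictions of two isometric immersions into $\R^{n+2}$ of a Riemannian manifold that contains $M^n$ as a hypersurface. Following Dajczer and Florit \cite{df2}, we call $\hat f$ a \emph{genuine deformation} of $f$ if this happens on no open subset. The \emph{rank} of $f$ is the codimension in $TM$ of the kernel $\Delta$ of its second fundamental form. Away from flat points, four is the largest rank that allows a genuine deformation.

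The deformation problem has been solved for compact submanifolds \cite{dg4}, and there are local classifications for rank two \cite{ff} and for hypersurfaces deformed in higher codimension \cite{gu}. For complete minimal submanifolds of rank four, two families with $(n-2)$-dimensional rulings are known besides products. The first consists of the Kaehler submanifolds of Dajczer and Gromoll \cite{dg3}. The second was obtained by Dajczer and Vlachos \cite{dv1} from $1$-isotropic surfaces. They characterized it, among ruled minimal submanifolds, by the existence of a totally geodesic surface orthogonal to the rulings. The same hypothesis is made in their later work on the spherical \cite{dv2} and austere \cite{dv3} cases. In \cite{dv1} they asked whether the two families contain all the complete ruled minimal examples, and in particular whether an orthogonal surface can fail to be totally geodesic. They singled out the removal of the ruling hypothesis as a much harder problem.

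In this paper we remove both hypotheses. We construct a class of ruled minimal submanifolds that contains the two known families, and we determine all their isometric deformations. We then prove that for $n\geq6$ every complete irreducible genuinely deformable minimal submanifold of rank four belongs to this class, and we describe the possible exceptions for $n=5$. Nothing is assumed about the deformation: it turns out to be minimal. The class contains new complete examples in every dimension $n\geq4$.

One case of the classification remains open, namely, that of a \emph{nonminimal} deformation when $n=4$. Our parametrizations are local and valid on an open dense subset. We do not characterize the data that give complete metrics, and we do not know whether the exceptional class in dimension five has complete members.

The proofs use Moore's flat bilinear forms \cite{mo2}. In rank four the relevant form is the multiplication of a commutative algebra. When that algebra is semisimple, this is a diagonalization of the kind used in \cite{mo2} and \cite{gu}; the ruled examples correspond to the algebra $\C[\epsilon]/(\epsilon^2)$. Generating ruled minimal submanifolds from a surface and a solution of a linear equation on it is an idea found in \cite{br} and \cite{df1}; see also \cite{ii} for ruled austere submanifolds of dimension four.

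\section{The twistor curves}

This section introduces the curves that generate our submanifolds and constructs the associated families.

Inner products are extended complex bilinearly, and $|x|^2=\<x,\bar x\>$. Products of one-forms are symmetric, so that $2\theta\phi=\theta\otimes\phi+\phi\otimes\theta$. The conjugate of the preceding terms is denoted by $\cc$

Let $L^2$ be a Riemann surface with local coordinate $z$, and let $S$ be an isotropic subbundle of rank two of $L\times\C^{n+2}$, $n\geq4$. Let $\Lambda$ be the real subbundle of rank $n-2$ orthogonal to $S$. Then $\C^{n+2}=S\oplus\Lambda^\C\oplus\bar S$ and $S^\perp=S\oplus\Lambda^\C$. We call $S$ a \emph{twistor curve} if every section $s$ of $S$ satisfies
\be\label{tw}
s_z\in S\oplus\bar S\quad\text{and}\quad s_{\bar z}\in S^\perp.
\ee
These are the curves in $SO(n+2)/U(2)\times SO(n-2)$ that are holomorphic for the nonintegrable structure of Eells--Salamon type \cite{es}. They are also known as primitive maps \cite{bp}. Only (\ref{tw}) will be used.

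Let $D$ be the connection obtained by projecting onto the three summands. Then (\ref{tw}) says that $\partial_z=D_z+\sa+\sbb$, where the skew-symmetric tensors $\sa,\sbb$ satisfy
$$
\sa(\bar S)\subset\Lambda^\C,\quad \sa(\Lambda^\C)\subset S,\quad \sa(S)=0,\quad
\sbb(S)\subset\bar S,\quad \sbb(\Lambda^\C\oplus\bar S)=0.
$$
In particular $[\sa,\bar\sbb]=0$. The blocks of $[\partial_z,\partial_{\bar z}]=0$ are therefore
\be\label{flat}
D_{\bar z}\sa=0,\quad D_{\bar z}\sbb=0,\quad [D_z,D_{\bar z}]+[\sa,\bar\sa]+[\sbb,\bar\sbb]=0.
\ee
Thus either $\sbb=0$, in which case $S$ is called \emph{horizontal}, or $\sbb$ has isolated zeros. We also record a consequence of the first equation.

\begin{remark}\label{const}{\em If $\Lambda^\C\cap\ker\sa$ has constant rank and is invariant under conjugation, then it is a constant subspace. Indeed, it is preserved by $D_{\bar z}$, hence by $D_z$, and it is annihilated by $\sa,\bar\sa,\sbb,\bar\sbb$.}
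\end{remark}

A map $g\colon L^2\to\R^{n+2}$ is \emph{adapted} to $S$ if $g_z\in S^\perp$. Sections of $\Lambda$ are adapted, so this is a linear system of Cauchy--Riemann type for the component of $g$ in $S\oplus\bar S$. For such a $g$ define $F\colon\Lambda\to\R^{n+2}$ by
\be\label{param}
F(p,v)=g(p)+v,
\ee
and set $\sigma(p,v)=(g_z)^S+\sa v\in S(p)$. Let $M^n$ be a connected open subset of $\Lambda$ on which $\sigma\neq0$. Let $\V$ be its vertical bundle, identified with $\Lambda$, and let $\xi$ be a local unit section of $S$ over $M^n$ with $\<\xi,\bar\sigma\>=0$.

\begin{proposition}\label{basic}
The map $F\colon M^n\to\R^{n+2}$ is an $(n-2)$-ruled minimal immersion, $\<dz,dz\>=0$, and the second fundamental form is
\be\label{sff}
\a=2\,dz\,\phi\,\xi+\kappa\,dz^2\,\bar\xi+\cc
\ee
Here $\phi$ is a one-form with $\phi(v)=\<\sa v,\bar\xi\>$ for $v\in\V$, and $\kappa$ vanishes exactly where $\sbb$ does. The rank is at most four, with equality exactly where $\phi\colon\V\to\C$ is onto.

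If $L^2$ is simply connected, there are minimal isometric immersions $F_t$, $t\in\R/2\pi\mathbb Z$, with $F_0=F$, whose second fundamental forms are given, up to a parallel isometry of normal bundles, by (\ref{sff}) with $e^{it}\kappa$ in place of $\kappa$.
\end{proposition}

\proof We have $F_z\equiv\sigma$ modulo $\Lambda^\C$. So $F$ is an immersion, the lift $Z$ of $\partial_z$ orthogonal to $\V$ satisfies $F_*Z=\sigma$, and $\xi,\bar\xi$ span the complexified normal space. Since $\sigma$ is isotropic, so is $dz$.

Differentiating $\sigma$ gives $\a(v,Z)=\<\sa v,\bar\xi\>\xi$ and $\<\a(Z,Z),\xi\>=\<\sbb\sigma,\xi\>=:\kappa$. By (\ref{tw}), the real vector $\a(\bar Z,Z)$ is a multiple of $\xi$, and so it vanishes. Also $\a(\V,\V)=0$. This proves minimality and (\ref{sff}), with $\phi(\bar Z)=0$. The statements on $\kappa$ and on the rank follow.

By (\ref{flat}), the real metric connection
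$$
d_t=d+(e^{it}-1)\sbb\,dz+(e^{-it}-1)\bar\sbb\,d\bar z
$$
is flat. Choose $G_t\colon L^2\to O(n+2)$ with $d\circ G_t=G_t\circ d_t$. The form $G_t\,dg$ is closed because $\sbb g_{\bar z}=0$. Set $F_t=\int G_t\,dg+G_tv$. Since $\sbb v=0$, we have $dF_t=G_t\,dF$, and thus $F_t$ is isometric to $F$. Its second fundamental form and normal connection are computed with $d_t$ in place of $d$. The claim follows from $\sbb\sigma=\kappa\bar\xi$ and $\<\sbb\xi,\bar\xi\>=0$.\qed

We call $F_t$ the \emph{associated family} of $F$.

\section{The results}

Minimal immersions are real analytic. We say that such an immersion has \emph{rank four} if this is its maximal rank, which is then attained on an open dense subset. Two more classes of submanifolds are needed for the statements.

We say that $f$ is \emph{Kaehler modulo nullity} if $\Delta^\perp$ carries an orthogonal almost complex structure $J$ that is parallel for the connection induced on $\Delta^\perp$ and satisfies $\a(JX,Y)=\a(X,JY)$. When $\Delta=0$ this means that $f$ is a minimal immersion of a Kaehler manifold. As in that case \cite{dg1}, there is locally an \emph{associated family}, with second fundamental forms $\a((\cos t\,I+\sin t\,J)\,\cdot\,,\cdot\,)$; this is checked in the proof of Theorem \ref{local}.

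Next, let $T\colon L^2\to\Sf^6$ be a conformal minimal immersion of a simply connected plane domain with $\<T_{zz},T_{zz}\>\neq0$. By Lemma \ref{five} below,
$$
\mathcal P=\{P\colon L^2\to\C^7:\ \<P,T\>=\<P,T_z\>=0,\ P_z\in\C T_z,\ P_{\bar z}\in\C T\}
$$
is a three-dimensional space on which $\<\,,\>$ is constant and nondegenerate. Take a holomorphic curve $\Phi(w)$ in $\mathcal P$ with $\<\Phi',\Phi'\>=0\neq\<\Phi'',\Phi''\>$, and a map $h\colon L^2\to\R^7$ with $h_z\in\spa\{T,T_z\}$. On its regular set, consider
\be\label{exc}
f(z,w,t)=h(z)+tT(z)+2\,\mathrm{Re}\,\Phi(w)(z).
\ee

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+2}$, $n\geq4$, be a minimal isometric immersion of rank four of a complete, simply connected and irreducible manifold. Let $\hat f$ be a genuine deformation of $f$, assumed to be minimal if $n=4$. Then $\hat f$ is minimal and one of the following holds:
\begin{itemize}
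\item[(i)] Along an open dense subset, $f$ is locally parametrized by (\ref{param}) for a nonhorizontal twistor curve. The rulings are complete: $F$ is regular on all of $\Lambda$ and factors through $f$.
\item[(ii)] $n=4$ and $M^4$ is Kaehler.
\item[(iii)] $n=5$ and, along an open dense subset, $f$ is locally parametrized by (\ref{exc}).
\end{itemize}
In each case $\hat f$ is congruent, locally on an open dense subset, to a member of the associated family of $f$.
\end{theorem}

For $n\geq6$ the existence of complete rulings, proved in \cite{dg3} for Kaehler manifolds, thus follows from deformability alone.

\begin{remark}\label{prod}{\em Irreducibility is no real restriction. For a minimal immersion of $M_1\times M_2$, adding the Gauss equations of the mixed planes gives $\a(TM_1,TM_2)=0$. By \cite{mo1} the immersion is then a product. In our situation it is a cylinder or a product of two hypersurfaces of rank two.}
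\end{remark}

For minimal deformations no global assumption is needed.

\begin{theorem}\label{local}
Let $f\colon M^n\to\R^{n+2}$, $n\geq 4$, be a minimal immersion of rank four with a minimal genuine deformation. Then each point of an open dense subset has a neighborhood on which
\begin{itemize}
\item[(a)] $f$ is parametrized by (\ref{param}) for a nonhorizontal twistor curve, or
\item[(b)] $f$ is Kaehler modulo nullity and the values of $\a^{2,0}$ span the complexified normal space.
\end{itemize}
Conversely, a submanifold of rank four as in (a) or (b) has locally a one-parameter family of minimal genuine deformations.
\end{theorem}

The next result lists all isometric deformations of (\ref{param}), minimal or not. In particular, it shows that the family found in \cite{dv1} is exhaustive.

\begin{theorem}\label{moduli}
Let $F\colon M^n\to\R^{n+2}$ be given by (\ref{param}), have rank four, and let $L^2$ be simply connected. Then every isometric immersion of $M^n$ into $\R^{n+2}$ is congruent to some $F_t$. If $S$ is horizontal, $F$ is rigid. Otherwise the $F_t$ are pairwise noncongruent, and $F_t$ is a genuine deformation of $F$ for $t\neq0$.
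\end{theorem}

Finally we turn to the questions in \cite{dv1}. An \emph{integral surface} is a surface in $M^n$ that is everywhere orthogonal to the rulings.

\begin{theorem}\label{examples}
(a) For every $n\geq4$ there are complete, simply connected, irreducible minimal submanifolds of $\R^{n+2}$ of rank four, with complete $(n-2)$-dimensional rulings and a circle of genuine deformations, that are not Kaehler and have no integral surface. They belong neither to the family in \cite{dg3} nor to the one in \cite{dv1}.

(b) Let $n\geq5$. If the map (\ref{param}) is regular on all of $\Lambda$, has rank four and is nowhere a cylinder, then every integral surface is totally geodesic.
\end{theorem}

\section{The proofs}

Let $f,\hat f\colon M^n\to\R^{n+2}$ be isometric immersions with $f$ minimal. We work where $f$ has rank four. Endow the sum $W=N\oplus\hat N$ of the normal bundles with the sum of the normal connections and with the inner product $(\,,)=\<\,,\>_N-\<\,,\>_{\hat N}$. Set $\beta=\a+\hat\a$, let $\mathcal S(\beta)$ be the span of its values, and put $B_w=(\beta,w)$ for $w\in W^\C$.

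The Gauss equations say that $\beta$ is \emph{flat}, that is, $(\beta(X_1,X_2),\beta(X_3,X_4))$ is totally symmetric. The Codazzi equations say that
$$
E_w(X,Y,Y')=(\n_XB_w)(Y,Y')-B_{\n_Xw}(Y,Y')
$$
is totally symmetric for every section $w$. The vector $H=\tr\beta$ lies in $\hat N$. It vanishes exactly where $\hat f$ is minimal, and $(H,H)=0$ implies $H=0$.

The first lemma is a simple instance of the ruled extensions in \cite{df2}.

\begin{lemma}\label{ext}
If $\mathcal S(\beta)$ is degenerate on an open set, then $f$ and $\hat f$ extend isometrically on a smaller one. They are congruent there if every $A_\eta$, $\eta\neq0$, has rank four. Conversely, if $f$ and $\hat f$ extend isometrically, then $A_\nu=\hat A_{\hat\nu}$ for some unit normals $\nu,\hat\nu$.
\end{lemma}

\proof For the converse, take the unit normal of $M^n$ in the extension.

In the degenerate case, on a smaller open set there are orthonormal normal frames $\nu,\eta$ and $\hat\nu,\hat\eta$ with $A_\nu=\hat A_{\hat\nu}$. We may assume that $A=A_\eta$ and $\hat A=\hat A_{\hat\eta}$ have constant rank. Put $\psi=\<\n^\perp\nu,\eta\>$ and define $\hat\psi$ similarly. The Gauss equations and the Codazzi equations for $\nu,\hat\nu$ give
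$$
A\wedge A=\hat A\wedge\hat A\quad\text{and}\quad\psi\wedge A=\hat\psi\wedge\hat A.
$$
Being traceless, $A$ does not have rank one. If $A=0$, then $A_\nu$ has rank four and the Codazzi equation for $\eta$ gives $\psi=0$; likewise $\hat\psi=0$ if in addition $\hat A=0$. Hence $\hat A=\pm A$ implies that the immersions are congruent. This is always the case if $A$ has rank at least three.

Suppose that $\hat A\neq\pm A$. We claim that some vector field $Y$ satisfies $\psi=-\<AY,\cdot\>$ and $\hat\psi=-\<\hat AY,\cdot\>$. If $A=0$, then $\hat A$ has rank one and $\hat\psi\wedge\hat A=0$, so the claim holds. If $A$ has rank two, then $\hat A$ has the same kernel and the same determinant on its complement. For $X\in\ker A$ we get $\psi(X)A=\hat\psi(X)\hat A$, and so $\psi(X)=\hat\psi(X)=0$. Thus there are $Y,\hat Y\perp\ker A$ that solve the two equations separately. Now $\psi\wedge A=\hat\psi\wedge\hat A$ says that $Y$ and $\hat Y$ have the same contraction with $A\wedge A$. Hence $Y=\hat Y$.

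By the claim, the differentials of $f+s(\nu+f_*Y)$ and $\hat f+s(\hat\nu+\hat f_*Y)$ have no components along $\eta$ and $\hat\eta$, and their other components agree. For small $s$ these maps are the required extensions.\qed

We use two algebraic results. The first is the Main Lemma \cite{cd}, \cite[Chapter 4]{dt}: if the values of a flat symmetric bilinear form span a nondegenerate space of dimension $m\leq5$, then its kernel has codimension at most $m$. The second is the theorem of Gordan and Noether \cite{gn}: a homogeneous polynomial in four variables with identically vanishing Hessian determinant is annihilated by some nonzero constant directional derivative.

\begin{lemma}\label{alg}
At a point where $\mathcal S(\beta)$ is nondegenerate, $\mathcal S(\beta)=W$ and $\ker\beta=\Delta$. Moreover, $\Delta^\perp$ is a commutative associative algebra $\A$ with unit, and $W$ can be identified with $\A$ so that
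$$
\beta(X,Y)=XY\quad\text{and}\quad(a,b)=\lambda(ab)
$$
for a linear functional $\lambda$.
\end{lemma}

\proof Since $\ker\beta\subset\Delta$, the first assertion follows from the Main Lemma. Hence no directional derivative annihilates the quartic $(\beta(X,X),\beta(X,X))$ on $\Delta^\perp$. Its Hessian at $X$ is $12(\beta(X,\cdot),\beta(X,\cdot))$, so $\beta(X_0,\cdot)\colon\Delta^\perp\to W$ is bijective for some $X_0$. Use this map as the identification. Then $\beta$ is a commutative product with unit $X_0$. By flatness $((XY)Y',Y'')=(XY,Y'Y'')$ is totally symmetric, which gives associativity. Take $\lambda=(X_0,\cdot)$.\qed

If $\hat f$ is genuine, Lemma \ref{alg} applies on an open dense subset. We have $H=\sum X_i^2$ for an orthonormal basis of $\Delta^\perp$. Therefore
\be\label{real}
\chi(H)>0\quad\text{for every homomorphism }\chi\colon\A\to\R.
\ee
Now $\A$ is a product of local algebras. If one of them has residue field $\C$, then either $\A=\C[\epsilon]$ with $\epsilon^2=0$, or $\A=\C\times\A'$ with $\dim_\R\A'=2$. In the first case
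\be\label{par}
\beta=\theta^2e_1+2\theta\phi\,e_2+\cc,\qquad (e_1,e_2)=1,\quad (e_i,e_i)=(e_i,\bar e_j)=0.
\ee
In the second case
\be\label{fac}
\beta=\theta^2e+\bar\theta^2\bar e+\beta',\qquad (e,e)=1,\quad(e,\bar e)=0,
\ee
where $\beta'$ is the product of $\A'$, with values in $W'=\{e,\bar e\}^\perp$. If $\A'=\C$, this becomes
\be\label{ss}
\beta=\theta_1^2e_1+\theta_2^2e_2+\cc,\qquad (e_i,e_j)=\delta_{ij},\quad(e_i,\bar e_j)=0.
\ee
In (\ref{par}) and (\ref{ss}), the two one-forms and their conjugates are a coframe of $\Delta^\perp$. We shall work on open sets where the type of $\A$ is constant and these frames are smooth; they cover a dense subset.

Write $e_i=\xi_i+\hat\xi_i$ according to $W=N\oplus\hat N$. A subspace of $W^\C$ that is orthogonal to its conjugate meets $N^\C$ and $\hat N^\C$ trivially, because $N$ and $\hat N$ are definite. Consequently:
\be\label{ind}
\begin{array}{l}
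\text{in (\ref{par}), the pairs $\xi_1,\xi_2$ and $\xi_2,\bar\xi_2$ are bases of $N^\C$;}\\
\text{in (\ref{ss}), the pairs $\xi_1,\xi_2$ and $\xi_1,\bar\xi_2$ are bases of $N^\C$.}
\end{array}
\ee
The same holds in $\hat N^\C$. For $\eta\in N$, the determinant of $A_\eta$ on $\Delta^\perp$ is a nonzero multiple of $|\<\xi_2,\eta\>|^4$ in (\ref{par}) and of $|\<\xi_1,\eta\>\<\xi_2,\eta\>|^2$ in (\ref{ss}). By (\ref{ind}), in (\ref{ss}) the vectors $\xi_1,\xi_2$ are not both isotropic, so that
\be\label{det}
\text{in (\ref{ss}), $\det A_\eta|_{\Delta^\perp}$ is not constant on the unit normal circle.}
\ee

\begin{lemma}\label{parab}
Assume that (\ref{par}) holds and $H=0$. Then $\xi_2$ is isotropic, and $f$ is locally parametrized by (\ref{param}) with $\sbb\neq0$, $dz\parallel\theta$ and $\xi\parallel\xi_2$. Moreover, $\hat f$ is locally congruent to some $F_t$.
\end{lemma}

\proof Let $u=\theta^\sharp$ be the vector dual to $\theta$. Then $H=0$ means $\theta(u)=\phi(u)=0$, and in particular $(\n_X\theta)(u)=0$. The inner products in (\ref{par}) give
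$$
\n e_1=ae_1+p\bar e_1+q\bar e_2,\qquad \n e_2=-ae_2+r\bar e_1-\bar p\,\bar e_2,
$$
for one-forms $a,p,q,r$ with $q$ and $r$ imaginary. We have $B_{e_2}=\theta^2$ and $B_{e_1}=2\theta\phi$. With $\tau=|u|^2\bar\phi+\bar\phi(u)\bar\theta$ we obtain
$$
E_{e_2}(X,u,\cdot)=-r(X)\tau+|u|^2\bar p(X)\bar\theta.
$$
By symmetry and Cartan's lemma, $r\in\spa\{\bar\theta,\bar\phi\}$. Being imaginary, $r=0$, and then $p\parallel\theta$. Choose $Z$ with $\theta(Z)=1$ and $\bar\theta(Z)=0$. For $X,Y\in\ker\theta$,
$$
(\n_X\theta)(Y)=E_{e_2}(X,Y,Z)=E_{e_2}(Z,X,Y)=0.
$$
Hence $\n_X\theta=\mu(X)\theta+\theta(X)\ell$ for one-forms $\mu,\ell$ with $\ell(u)=0$. Since $B_{e_1}(u,\cdot)=0$, it follows that
$$
E_{e_1}(X,u,\cdot)=-\<\ell,\phi\>\theta(X)\theta-p(X)\tau-|u|^2q(X)\bar\theta.
$$
So $p,q\in\spa\{\bar\theta,\bar\phi\}$, which forces $p=q=0$. Thus $\n e_1=ae_1$ and $\n e_2=-ae_2$, and the $\xi_i$ and $\hat\xi_i$ satisfy the same equations.

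By (\ref{ind}), $A_\eta$ is invertible on $\Delta^\perp$ for every $\eta\neq0$. The shape operators therefore have no common eigenvector in $\Delta^\perp$, and by the Ricci equation $N$ is nowhere flat. Hence $da\neq0$. The $\xi_i$ and $\hat\xi_i$ are eigenvectors of the skew-symmetric normal curvatures with nonzero eigenvalues, so they are isotropic.

Rescale the frame so that $\xi=\xi_2$ and $\hat\xi=\hat\xi_2$ are unit vectors. Then $a$ is imaginary, and $\xi\mapsto\hat\xi$ defines a parallel isometry $N\to\hat N$. Moreover, $\xi_1=c\bar\xi$ and $\hat\xi_1=\hat c\,\bar{\hat\xi}$ with $c,\hat c$ nonzero constants, and $|c|=|\hat c|$ because $(e_1,\bar e_1)=0$. So, for a constant $t$,
\be\label{nf}
\a=2\theta\phi\,\xi+c\,\theta^2\bar\xi+\cc,\qquad
\hat\a=2\theta\phi\,\hat\xi+e^{it}c\,\theta^2\bar{\hat\xi}+\cc
\ee

Since $d\theta\equiv0$ modulo $\theta$, the distribution $\V=\ker\theta\cap\ker\bar\theta$ is integrable, and $\theta\parallel dz$ for a complex coordinate $z$ on the local leaf space $L^2$. Let $S=\spa\{\bar u,\xi\}\subset\C^{n+2}$. The Gauss and Weingarten formulas give
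$$
du\equiv\theta\,\ell^\sharp+\bar c\,|u|^2\,\bar\theta\,\xi,\qquad
d\bar\xi\equiv-\theta\,\phi^\sharp-\bar c\,\bar\theta\,\bar u\qquad\text{modulo }\bar S.
$$
Thus $S$ is constant along the leaves. As $\ell^\sharp$ and $\phi^\sharp$ are orthogonal to $\bar S$, it satisfies (\ref{tw}), with $\sbb\neq0$. We have $f_*\V=\Lambda$, so the leaves are open subsets of affine subspaces parallel to $\Lambda$. The restriction $g$ of $f$ to a cross section is adapted, because tangent vectors in $\ker\bar\theta$ are orthogonal to $\bar u$ and $\xi$. Hence $f$ is given by (\ref{param}). By (\ref{nf}) and Proposition \ref{basic}, $\hat f$ is congruent to $F_t$.\qed

In the situation of (\ref{fac}), let $\Delta^\perp=V_1\oplus V'$ be the decomposition $\C\times\A'$. Let $Z\in V_1^\C$ satisfy $\theta(Z)=1$ and $\bar\theta(Z)=0$, and let $u'$ be the component of $u=\theta^\sharp$ in $V'^\C$. Note that $u'=0$ if and only if $V_1\perp V'$.

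\begin{lemma}\label{factor}
Assume that (\ref{fac}) holds and $\<\theta,\theta\>=0$. Then
\be\label{dth}
\n_X\theta=\mu(X)\theta+\theta(X)\ell+Q(X,\cdot),\qquad \ell(u)=0,\quad Q(u,\cdot)=0,
\ee
where $\mu,\ell$ are one-forms and $Q=B_w$ for some $w\in W'^\C$. On an open set where $Q=0$ or where $H\neq0$, we have $V_1\perp V'$.
\end{lemma}

\proof Write $\n_Xe=k(X)\bar e+\zeta(X)$ with $\zeta(X)\in W'^\C$. For $X,Y\in\ker\theta$,
$$
(\n_X\theta)(Y)=E_e(X,Y,Z)=E_e(Z,X,Y)=-k(Z)\bar\theta(X)\bar\theta(Y)-B_{\zeta(Z)}(X,Y).
$$
The left side vanishes for $Y=u$. Hence $k(Z)=0$, and (\ref{dth}) holds with $Q=-B_{\zeta(Z)}$.

Since $H=\tr\beta'$ and $f$ is minimal, the restriction of $\a$ to $V'$ is traceless for a positive definite inner product on $V'$. It is nonzero because $f$ has rank four. By the Gauss equation, the plane $V'$ has negative curvature.

Suppose that $Q=0$. Then $\ker\theta$ is involutive and $\n_X\theta\parallel\theta$ for $X\in\ker\theta$. So $\<R(X,Y)u,Y'\>=0$ for $X,Y,Y'\in V'$. As $\a(V_1,V')=0$, the Gauss equation allows us to replace $u$ by $u'$. Hence $u'=0$.

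Suppose that $H\neq0$. Then $W'$ meets $\hat N$, so it projects onto a line in $N$. Let $\nu,\eta$ be an orthonormal frame of $N$ with $\nu$ on that line. Then $B_\nu$ is nondegenerate on $V'$, and $\eta=ce+\bar c\bar e$ with $c\neq0$. For $X,Y\in V'$ we have $E_e(\bar Z,X,Y)=E_e(X,\bar Z,Y)=0$, so $\zeta(\bar Z)=0$. Therefore the $W'$-component of $\n_Z\eta$ is $c\,\zeta(Z)$. But $\n_Z\eta\parallel\nu$, so $Q$ is a multiple of $B_\nu$ on $V'$. Now $Q(u,\cdot)=0$ gives $u'=0$ wherever $Q\neq0$. The previous case and continuity complete the proof.\qed

The \emph{splitting tensor} of $T\in\Delta$ is the endomorphism $C_TX=-(\n_XT)^{\Delta^\perp}$ of $\Delta^\perp$. The Codazzi equation gives $(\n_T\beta)(X,Y)=\beta(C_TX,Y)$. This is symmetric in $X,Y$, so $C_T$ is multiplication by an element of $\A$.
\medskip

\noindent\emph{Proof of Theorem \ref{moduli}:} Let $\hat f$ be an isometric immersion, and consider a point where $F$ has rank four. By (\ref{sff}), $\det A_\eta|_{\Delta^\perp}$ is a nonzero multiple of $|\eta|^4$. If $\mathcal S(\beta)$ is degenerate, then $\hat\a$ and $\a$ differ by an isometry of the normal spaces, as in the proof of Lemma \ref{ext}. So $H=0$.

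Suppose that $\mathcal S(\beta)$ is nondegenerate. Every nonzero element of $N$ is invertible in $\A$, so there is no homomorphism $\A\to\R$. By (\ref{det}) we are in case (\ref{par}), and $\xi_2$ is isotropic. After conjugating the frame, $\xi_2\parallel\xi$. Then
$$
\<\a,\bar\xi\>=2\,dz\,\phi_F+\bar\kappa\,d\bar z^2=k_1\theta^2+2k_2\theta\phi+k_3\bar\theta^2,
$$
where $\phi_F$ is the one-form in (\ref{sff}), and $k_2k_3\neq0$ by (\ref{ind}). This form has rank three, and so $\kappa\neq0$. Let $Y$ span its kernel in $(\Delta^\perp)^\C$. Then $\a(Y,\cdot)$ is a nonzero multiple of both $d\bar z\otimes\bar\xi$ and $\bar\theta\otimes\bar\xi$. Hence $\theta\parallel dz$ is isotropic and $H\in\spa\{e_2,\bar e_2\}$. Thus $(H,H)=0$, and again $H=0$.

It follows that $\hat f$ is minimal, hence analytic. By Lemma \ref{ext} or Lemma \ref{parab}, it is congruent to some $F_t$ on an open set, and therefore everywhere. If $S$ is horizontal, then all the $F_t$ are congruent.

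Otherwise, consider a point of rank four with $\kappa\neq0$. An isometry of $N$ that takes $\a_t$ to $\a_{t'}$ fixes the vectors $\a(\V,\cdot)$, which span $N$. So $t=t'$. A common shape operator of $F$ and $F_t$ would yield such an isometry, as above. Hence Lemma \ref{ext} shows that $F_t$ is genuine for $t\neq0$.\qed

\noindent\emph{Proof of Theorem \ref{local}:} Since $H=0$, by (\ref{real}) either (\ref{par}) or (\ref{ss}) holds. In the first case Lemma \ref{parab} gives (a).

In the second case $\<\theta_j,\theta_j\>=0$, and Lemma \ref{factor} applies to both factors. For $\theta_1$ we have $Q=k_1\theta_2^2+k_1'\bar\theta_2^2$ with $k_1\<\theta_1,\theta_2\>=k_1'\<\theta_1,\bar\theta_2\>=0$. If both inner products were nonzero, then $Q=0$, and the last part of that lemma would make them vanish. So, after possibly conjugating $\theta_2$, we may assume that $\<\theta_1,\theta_2\>=0$ on an open set. Differentiating this by means of (\ref{dth}) gives
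$$
\<\ell_1,\theta_2\>\theta_1+\<\ell_2,\theta_1\>\theta_2+k_1'|\theta_2|^2\bar\theta_2+k_2'|\theta_1|^2\bar\theta_1=0.
$$
Thus $k_j'=0$, and $\ell_j$ is orthogonal to $\theta_1$ and $\theta_2$. With $u_j=\theta_j^\sharp$ we get
\be\label{du}
\n u_1=\mu_1u_1+(m_1\theta_1+k_1\theta_2)u_2+\theta_1v_1,\qquad v_1\in\Delta^\C,
\ee
and the same equation with the indices exchanged. Hence the almost complex structure for which $\theta_1,\theta_2$ have type $(1,0)$ is orthogonal and parallel on $\Delta^\perp$. By (\ref{ss}) and (\ref{ind}), (b) holds.

The converse for (a) is contained in Theorem \ref{moduli}. Assume (b) and set $\a_t=e^{it}\a^{2,0}+e^{-it}\a^{0,2}$. Differentiating $\a(JX,Y)=\a(X,JY)$ and using the Codazzi equation shows that $J$ commutes with every $C_T$ and that $\a(J\,\cdot\,,\cdot)$ is a Codazzi tensor. The Ricci equation holds for $\a_t$ because $J$ anticommutes with the shape operators.

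For the Gauss equation we only need the $(4,0)$-part of the curvature tensor to vanish. If $X,Y$ are fields of type $(1,0)$, then $\<\n_XY,T\>=\<C_TX,Y\>=0$, so $\n_XY$ has type $(1,0)$. These fields are isotropic, and the vanishing follows.

Thus $\a_t$ defines locally a minimal isometric immersion. It shares a shape operator with $f$ only if $\<\a^{2,0},\nu-e^{it}\hat\nu\>=0$ for real unit normals $\nu,\hat\nu$. This is impossible for $t\notin\pi\mathbb Z$, and then the deformation is genuine by Lemma \ref{ext}.\qed

\begin{lemma}\label{five}
The space $\mathcal P$ has dimension three, and $\<\,,\>$ is constant and nondegenerate on it. The immersion (\ref{exc}) has rank four and satisfies (b) of Theorem \ref{local}.
\end{lemma}

\proof The span of $T,T_z,T_{zz},T_{zzz}$ is nondegenerate, because $\<T_z,T_{zzz}\>=-\<T_{zz},T_{zz}\>\neq0$, $\<T,T\>=1$, and the other products vanish except possibly those of $T_{zzz}$ with $T_{zz}$ and with itself. Let $\mathcal Q$ be its orthogonal complement. Differentiation shows that the elements of $\mathcal P$ are sections of $\mathcal Q$. Using $T_{z\bar z}\parallel T$, we see that any section $P$ of $\mathcal Q$ satisfies $P_z\in\mathcal Q\oplus\C T_z$ and $P_{\bar z}\in\mathcal Q\oplus\C T$. So $\mathcal P$ is the space of parallel sections for the induced metric connection on $\mathcal Q$. That connection is flat because $\<T,T_z\>=0$.

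Put $P=\Phi'(w)$. The complexified tangent space of (\ref{exc}) is spanned by $T$, the isotropic plane $\spa\{T_z,P\}$ and its conjugate. All derivatives of $T_z$ and $P$ are orthogonal to that plane, and those with respect to $\bar z,\bar w$ are tangent. The vectors $T_{zz}$ and $P_w$ are orthogonal and nonisotropic, and their tangent components lie in the plane. Hence their normal components are independent. Since $dT$ and $P_z$ are tangent, the assertion follows.\qed

From now on $M^n$ is as in Theorem \ref{main}. Its metric is analytic, so the local and global holonomy groups coincide \cite[Chapter II]{kn}. In particular, no open subset carries a nontrivial parallel distribution.

We also recall the standard facts on relative nullity \cite{dt}. Its leaves in the set of rank four are complete. Along a geodesic in a leaf with velocity $T$, and in parallel frames,
\be\label{ric}
C_T(s)=C_T(I-sC_T)^{-1}\quad\text{and}\quad A_\eta(s)=A_\eta(I-sC_T)^{-1}.
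\ee
Hence $C_T$ has no nonzero real eigenvalue.

\begin{lemma}\label{min}
If $n\geq5$, then $\hat f$ is minimal.
\end{lemma}

\proof Suppose that $H\neq0$ on an open set where Lemma \ref{alg} applies. Let $C_T$ be multiplication by $c\in\A$. Minimality of $f$ and (\ref{ric}) give
$$
0=\tr(A_\eta C_T^k)=(c^kH,\eta)\quad\text{for all }\eta\in N,\ k\geq0.
$$
So $\R[c]H$ is contained in $\hat N$. On this definite subspace multiplication by $c$ is self-adjoint, hence diagonalizable with real eigenvalues. These must vanish, and therefore $cH=0$.

Since $\Delta$ is not parallel, we may assume that $c\neq0$ for some section $T$ of $\Delta$. By (\ref{real}), $c$ vanishes in each local factor of $\A$ with residue field $\R$. So it is nonzero in a factor with residue field $\C$. If $\A=\C[\epsilon]$, then $H$ is a zero divisor and $(H,H)=0$, a contradiction. Hence (\ref{fac}) holds with $c$ nonzero in the first factor, and $H\in\A'$. The latter means that $\<\theta,\theta\>=0$. Moreover, $H$ is invertible in $\A'$, either because $\A'=\C$ or by (\ref{real}). Thus every splitting tensor vanishes on $V'$ and has image in $V_1$. By Lemma \ref{factor}, $V_1\perp V'$, and so $u\parallel\bar Z$.

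We show that $V'$ is parallel, which is a contradiction. Let $X,Y$ be sections of $V'$, viewed also as maps into $\R^{n+2}$. We already know that $dY\perp\Delta$. The exterior derivative of $\<dT,Y\>=0$ gives
$$
\<dT(\bar Z),dY(X)\>=\<dT(X),dY(\bar Z)\>=0,
$$
because $dT(X)\in\Delta$. Since $C_T\bar Z$ is a nonzero multiple of $\bar Z$, we get $\<u,\n_XY\>=0$. So $Q=0$ in (\ref{dth}). The $W'$-component of $(\n_Z\beta)(\bar Z,Y)=(\n_Y\beta)(Z,\bar Z)$ is $\beta'(\n_Z\bar Z,Y)=0$. Hence $\n_Z\bar Z\perp V'$, that is, $\ell(Y)=0$. Now (\ref{dth}) gives $\<\n Y,u\>=0$, and thus $\n Y\in V'$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} By Lemma \ref{min} we have $H=0$. So (\ref{par}) or (\ref{ss}) holds locally on an open dense subset. The fourth elementary symmetric function of the eigenvalues of $A_\eta$ is analytic. It is constant on the unit normal circles in the first case, by Lemma \ref{parab}, and it is not in the second, by (\ref{det}). Hence only one case occurs on $M^n$.

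\smallskip
\noindent\emph{Case (\ref{par}).} By Lemma \ref{parab}, it remains to prove that the rulings are complete. By analyticity, the exponential map along the cross section $g$ composed with $f$ equals $F$ on all of $\Lambda$. Suppose that $\sigma(p,v)=0$. At the point $(p,0)$ we then have $\sa v=-\sigma$. So $\phi(v)=0$ and $v\in\Delta$. Moreover, $C_vZ\equiv Z$ modulo $\V$, and $C_v$ preserves $\V\cap\Delta^\perp$. Hence $C_v$ has eigenvalue $1$, a contradiction. This proves (i).

\smallskip
\noindent\emph{Case (\ref{ss}).} We use (\ref{du}). Let $Z_j,\bar Z_j$ be the frame of $\Delta^\perp$ dual to $\theta_j,\bar\theta_j$. Then $C_TZ_j=\<v_j,T\>Z_j$. These eigenvalues are never real and nonzero. So, on a smaller open set, either $v_j=0$ or $v_j$ is a nonzero multiple of a real unit field $T_j$.

The $\Delta$-component of $d(du_1)=0$, evaluated on $Z_1$ and $X\in\ker\theta_1$, gives
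$$
(\n_Xv_1)^\Delta+m_1\theta_2(X)v_2\in\C v_1.
$$
If $v_1\neq0$, then $(\n_XT_1)^\Delta=0$ for $X\in\Delta\oplus\spa\{\bar Z_1,\bar Z_2\}$, and by conjugation for all $X$. The same holds for $T_2$. The orthogonal complement in $\Delta$ of the $T_j$ is therefore a parallel distribution, so it is zero. Next, $\a(Z_i,u_j)=0$, and the exterior derivative of $\<du_1,u_2\>=0$ evaluated on $Z_1,Z_2$ gives $\<v_1,v_2\>=0$.

We claim that $\<\theta_1,\bar\theta_2\>$ vanishes on no open set. Otherwise (\ref{du}) also holds with $\bar\theta_2$ in place of $\theta_2$, so $\n u_1\in\spa\{u_1,v_1\}$. Also $\spa\{Z_1,\bar Z_1\}=\spa\{u_1,\bar u_1\}$ and $C_{T_1}Z_2=0$. Then $u_1,\bar u_1,v_1$ span a parallel distribution, a contradiction.

If both $v_j$ were nonzero, the exterior derivative of $\<dT_1,T_2\>=0$ evaluated on $Z_1,\bar Z_2$ would give $\<Z_1,\bar Z_2\>=0$. Together with $\<Z_1,Z_2\>=0$ this contradicts the claim. Hence $n\leq5$. If $n=4$, the local parallel complex structure extends to $M^4$, and (ii) holds.

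Let $n=5$, say with $v_2=0$ and $\Delta$ spanned by $T=T_1$. By (\ref{du}), $d\theta_j\equiv0$ modulo $\theta_j$. So $\theta_1\parallel dz$ and $\theta_2\parallel dw$ for complex functions $z,w$. Since $dT=-C_T$, the map $T$ depends only on $z$, and $0\neq T_z\parallel Z_1$. With $t=\<f,T\>$ we obtain coordinates $(z,w,t)$ in which
$$
f_t=T,\qquad f_z\in\spa\{T,T_z\},\qquad P:=f_w\parallel Z_2.
$$
The vectors $T_{z\bar z}$ and $P_{\bar w}$ are real and tangent, and their components in $\Delta^\perp$ have type $(1,0)$. So both are multiples of $T$. Thus $T$ is a minimal surface in $\Sf^6$, and $P_{\bar w}=0$ since $\<P,T\>=0$. Differentiating $f_z$ and $f_{\bar z}$ with respect to $w$ and using $\<P,T\>=\<P,T_z\>=0$, we get $P_z\parallel T_z$ and $P_{\bar z}\parallel T$.

It follows that $\<P,T_{zz}\>=0$, and so $\<P_w,T_{zz}\>=0$. The tangent components of $T_{zz}$ and $P_w$ have type $(1,0)$, and their normal components are nonzero multiples of $\xi_1$ and $\xi_2$. Hence $\xi_1,\xi_2$ are orthogonal. By (\ref{ind}) they are nonisotropic, and then so are $T_{zz}$ and $P_w$. Therefore $P=\Phi'(w)$ for a curve $\Phi$ in $\mathcal P$ as in (\ref{exc}). The map $h=f-tT-2\,\mathrm{Re}\,\Phi$ depends only on $z$ and satisfies $h_z\in\spa\{T,T_z\}$. This proves (iii).

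It remains to identify $\hat f$ in cases (ii) and (iii). Let $W^{1,0}=\spa\{e_1,e_2\}$. If $Y,Y'$ have type $(1,0)$ and $X$ has type $(0,1)$ or lies in $\Delta$, then
$$
(\n_X\beta)(Y,Y')=(\n_Y\beta)(X,Y')=-\beta(\n_YX,Y')\in W^{1,0}.
$$
So $\n_X$ preserves $W^{1,0}$, and also its orthogonal complement $\overline{W^{1,0}}$. By conjugation, $W^{1,0}$ is parallel. It is thus the graph of a parallel unitary map $U\colon N^\C\to\hat N^\C$ with $\hat\a^{2,0}=U\a^{2,0}$.

By the Ricci equation, $R^\perp(Z_1,\bar Z_2)=\pm\<\theta_1,\bar\theta_2\>\,\xi_1\wedge\bar\xi_2$. This is nonzero on a dense set, by the claim and (\ref{ind}). Since $U$ intertwines the normal curvatures, it maps isotropic lines to isotropic lines. Hence $U=e^{is}\Psi$ for a real isometry $\Psi$. As $U$ is parallel, $s$ is constant and $\Psi$ is parallel. So $\hat f$ belongs to the associated family.\qed

\section{The case of $1$-isotropic surfaces}

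We now describe a family of twistor curves and adapted maps given by holomorphic data, and prove Theorem \ref{examples}. Let $\gamma\colon L^2\to\C^{n+2}$ be holomorphic on a simply connected plane domain, with
$$
\<\gamma,\gamma\>=\<\gamma',\gamma'\>=0\quad\text{and}\quad\gamma\wedge\gamma'\neq0.
$$
Assume that the $1$-isotropic surface $g_0=2\,\mathrm{Re}\int\gamma\,dz$ lies in no affine hyperplane. For a holomorphic function $\varphi$ on $L^2$, set
\be\label{new}
\begin{array}{c}
M^n=\{(z,x)\in L^2\times\R^{n+2}:\ \<x,\gamma\>=\varphi,\ \<x,\gamma'\>=\varphi'\},\\[1ex]
F(z,x)=g_0(z)+x.
\end{array}
\ee
For $\varphi=0$ this is the submanifold of \cite{dv1}.

\begin{proposition}\label{family}
The map (\ref{new}) is of the form (\ref{param}), with $\sigma$ and $\sbb$ nowhere zero. It has rank four and is locally irreducible, and it is complete if $g_0$ is complete. It has an integral surface if and only if $\varphi=\<x_0,\gamma\>$ for a constant $x_0\in\R^{n+2}$. It is not Kaehler if $\<\gamma'',\gamma''\>\not\equiv0$.
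\end{proposition}

\proof Let $\delta=\gamma'-|\gamma|^{-2}\<\gamma',\bar\gamma\>\gamma$ and $S=\spa\{\gamma,\bar\delta\}$. Then $S$ is isotropic and $\delta_{\bar z}\parallel\gamma$, from which (\ref{tw}) follows. Also $\<\sbb\gamma,\bar\delta\>=|\delta|^2\neq0$. Differentiating the equations in (\ref{new}) along a section $x(z)$ gives
$$
\<x_z,\gamma\>=\<x_z,\bar\gamma\>=\<x_z,\bar\gamma'\>=0,\qquad \<x_z,\gamma'\>=\varphi''-\<x,\gamma''\>.
$$
Hence $g_0+x$ is adapted, and
$$
\sigma=\gamma+w\bar\delta,\quad\text{where}\quad |\delta|^2w=\varphi''-\<x,\gamma''\>.
$$
So $|\sigma|\geq|\gamma|$, and the projection onto $L^2$ with the metric of $g_0$ does not increase lengths. If $g_0$ is complete, then $z$ and $F$ converge along any Cauchy sequence, and thus $M^n$ is complete.

We have $\sa v=-|\delta|^{-2}\<v,\gamma''\>\bar\delta$, so $\phi|_\V$ is a nonzero multiple of $\<\cdot,\gamma''\>$. No nonzero constant real vector is orthogonal to $\gamma$ on an open set. By Remark \ref{const}, the component $(\gamma'')^\Lambda$ is therefore not a complex multiple of a real vector on an open dense set. There the rank is four, and every $A_\eta$, $\eta\neq0$, has rank four. So $F$ is not locally a product of hypersurfaces. Nor is it a cylinder, since $\Lambda$ contains no constant vector. Remark \ref{prod} gives irreducibility.

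An integral surface is a section with $x_z=w\bar\delta$. The $\Lambda$-component of the real vector $x_{z\bar z}$ is $w\,\overline{(\gamma'')^\Lambda}$. Hence $w=0$, and $x$ is constant. The converse is clear.

Finally, for $\eta=\mu\bar\xi+\bar\mu\xi$, formula (\ref{sff}) shows that $\tr A_\eta^3$ is a positive multiple of
$$
\mathrm{Re}\big(\mu^2(\mu\bar\kappa+2\bar\mu\,\overline{\phi(Z)})\<\phi|_\V,\phi|_\V\>\big),
$$
and $\<\phi|_\V,\phi|_\V\>$ is a nonzero multiple of $\<\gamma'',\gamma''\>$. For a minimal immersion of a Kaehler manifold, the shape operators anticommute with the complex structure \cite{dr}, and so $\tr A_\eta^3=0$ for all $\eta$. Since $\kappa\neq0$, this forces $\<\gamma'',\gamma''\>=0$.\qed

\noindent\emph{Proof of Theorem \ref{examples}:} (a) We use the iteration of \cite{dg3}. For a holomorphic map $\psi$ put
$$
\mathsf W(\psi)=\big(1-\<\psi,\psi\>,\ i(1+\<\psi,\psi\>),\ 2\psi\big).
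$$
This map is isotropic, and $\<\mathsf W(\psi)^{(k)},\mathsf W(\psi)^{(k)}\>=4\<\psi^{(k)},\psi^{(k)}\>$ for $k\geq1$. On $L^2=\C$, with $m=n-2$, take
$$
\psi_0=(z,z^2,\dots,z^m),\quad \psi_1=\int_0^z\mathsf W(\psi_0)\,dz,\quad \gamma=\mathsf W(\psi_1),\quad\varphi=e^z.
$$
Then $\gamma$ and $\gamma'$ are isotropic, and $\<\gamma'',\gamma''\>=16\<\psi_0',\psi_0'\>\not\equiv0$. The first two components of $\gamma$ satisfy $\gamma_1-i\gamma_2=2$, and $\gamma'$ has no zeros. Hence $\gamma\wedge\gamma'\neq0$ and $g_0$ is complete.

The components of $\psi_1$ are linearly independent, vanish at $0$, and have degree at most $2m+1$. In $\<\psi_1,\psi_1\>$ the coefficient of $z^{2m+2}$ is $4/(m+1)^2-4/(2m+1)\neq0$. So the components of $\gamma$ are linearly independent. Since $\gamma$ is polynomial, $\varphi$ is not of the form $\<x_0,\gamma\>$.

Now Proposition \ref{family} and Theorem \ref{moduli} apply. The rulings of a submanifold (\ref{param}) are determined by $\a$ at points of rank four where $\kappa\neq0$, because there $\V^\C=\ker A_\xi+\ker A_{\bar\xi}$. Thus the absence of an integral surface distinguishes these examples from those in \cite{dv1}.

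(b) We may take the integral surface as $g$, so that $g_z=\sigma\in S$. By (\ref{tw}), $g_{zz}\perp\Lambda$ and the real vector $g_{z\bar z}$ lies in $\Lambda$. It suffices to show that $g_{z\bar z}=0$. Suppose that this fails on an open set, over which we may assume that each ruling contains points of rank four.

For $v\in\Lambda$, the number $\<\sa v,\bar\sigma\>=-\<v,g_{z\bar z}\>$ is real. So $\sa(\Lambda)$ is contained in $\R\sigma\oplus\C\xi$ but not in $\C\xi$. It does not contain $\sigma$, since $F$ is regular, and its dimension is at least two, since the rank is four. Hence it is a real plane that spans $S$ over $\C$. Then $\Lambda^\C\cap\ker\sa$ is the complexification of a real subspace of dimension $n-4\geq1$. By Remark \ref{const} that subspace is constant. So $F$ is a cylinder on an open set, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{br} R. Bryant, \emph{Some remarks on the geometry of austere manifolds}, Bol. Soc. Brasil. Mat. 21 (1991), 133--157.

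\bibitem{bp} F. Burstall and F. Pedit, \emph{Harmonic maps via Adler--Kostant--Symes theory}, in: Harmonic maps and integrable systems, Vieweg, 1994, 221--272.

\bibitem{cd} M. do Carmo and M. Dajczer, \emph{Conformal rigidity}, Amer. J. Math. 109 (1987), 963--985.

\bibitem{df1} M. Dajczer and L. Florit, \emph{A class of austere submanifolds}, Illinois J. Math. 45 (2001), 735--755.

\bibitem{df2} M. Dajczer and L. Florit, \emph{Genuine deformations of submanifolds}, Comm. Anal. Geom. 12 (2004), 1105--1129.

\bibitem{dg1} M. Dajczer and D. Gromoll, \emph{Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. 22 (1985), 13--28.

\bibitem{dg3} M. Dajczer and D. Gromoll, \emph{The Weierstrass representation for complete minimal real Kaehler submanifolds of codimension two}, Invent. Math. 119 (1995), 235--242.

\bibitem{dg4} M. Dajczer and D. Gromoll, \emph{Isometric deformations of compact Euclidean submanifolds in codimension 2}, Duke Math. J. 79 (1995), 605--618.

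\bibitem{dr} M. Dajczer and L. Rodr\'{\i}guez, \emph{Rigidity of real Kaehler submanifolds}, Duke Math. J. 53 (1986), 211--220.

\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{Submanifold theory: beyond an introduction}, Springer, 2019.

\bibitem{dv1} M. Dajczer and Th. Vlachos, \emph{A class of complete minimal submanifolds and their associated families of genuine deformations}, arXiv:1502.07332.

\bibitem{dv2} M. Dajczer and Th. Vlachos, \emph{A class of minimal submanifolds in spheres}, arXiv:1603.02803.

\bibitem{dv3} M. Dajczer and Th. Vlachos, \emph{A new class of austere submanifolds}, arXiv:1902.06058.

\bibitem{es} J. Eells and S. Salamon, \emph{Twistorial construction of harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 589--640.

\bibitem{ff} L. Florit and G. de Freitas, \emph{Classification of codimension two deformations of rank two Riemannian manifolds}, arXiv:1503.02624.

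\bibitem{gn} P. Gordan and M. Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568. For a modern proof see D. Bricalli, F. Favale and G. P. Pirola, arXiv:2201.07550.

\bibitem{gu} D. Guajardo, \emph{Genuine deformations of Euclidean hypersurfaces in higher codimensions I}, arXiv:2206.01241.

\bibitem{ii} M. Ionel and T. Ivey, \emph{Ruled austere submanifolds of dimension four}, Differential Geom. Appl. 30 (2012), 588--603.

\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem{mo1} J. D. Moore, \emph{Isometric immersions of Riemannian products}, J. Differential Geom. 5 (1971), 159--168.

\bibitem{mo2} J. D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. 44 (1977), 449--484.

\end{thebibliography}

\end{document}
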